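\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\def\C{{\mathbb C}}
\def\F{{\cal F}}
\def\O{{\cal O}}
\def\db{\bar\partial}
\newcommand{\pair}[2]{\langle #1\cdot #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title{Inversion of the complex Radon transform on arbitrary projective schemes
and boundary value problems for homogeneous systems of linear PDE.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a $\C$-convex compact, $D=\C P^n\setminus G$, and let $D^*$ be the dual domain.
Henkin and Polyakov represented the solutions of a homogeneous system with constant coefficients on $D^*$
by a residual integral, assuming that the characteristic variety $V$ is a complete intersection, that $bG$ is
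smooth, and that the solution is holomorphic on $\overline{D^*}$. We remove these three hypotheses, allow
matrix systems, and invert the Radon transform in closed form on an arbitrary subscheme. We also prove that
a solution is determined by a finite jet on the set dual to $V\cap bG$, whenever this set is nonempty.
The order of the jet depends only on the system.
\end{abstract}

\section{Introduction.}\label{Introduction}

The complex Radon transform on a linearly concave domain $D\subset\C P^n$ goes back to Fantappi\'e and
Martineau \cite{Mar}, and received its cohomological form from Gindikin and Henkin \cite{GH}; see also
\cite{B,DS}. It takes the $\db$-cohomology of $V\cap D$ to solutions of the system with characteristic variety $V$.
Its kernel and range were found in \cite{He} for smooth $V$ and in \cite{HP1} for locally complete intersections.
Explicit inversion formulas were obtained for complete intersections, by Henkin \cite{He} when $V$ is transversal
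to $bD$, and by Henkin and Polyakov \cite{HP2} without transversality. Theorem~1 of \cite{HP2} also requires
that $bD$ be smooth and that the solution be holomorphic on the closure of the dual domain.
For the Fourier transform and real convex domains, the step from complete intersections \cite{BP} to general
systems was made by Andersson and Wulcan \cite{AW}.

Theorem~\ref{Main} below gives a representation formula free of these restrictions. Theorem~\ref{Boundary} shows
that finitely many derivatives of the solution itself suffice as boundary data. We begin with the notation.

Let $n\ge2$, let $\pair{\xi}{z}=\sum_0^n\xi_jz_j$, and let $\C P^{n-1}_\xi=\{z:\pair{\xi}{z}=0\}$. For a compact
$K\subset\C^n=\{z_0\ne0\}$ we denote by $D_K^*$ the set of hyperplanes that miss $K$. We fix a nonempty compact
$G\subset\C^n$ and put $D=\C P^n\setminus G$ and $D^*=D^*_G$. As in \cite{GH,HP2}, $G$ is called
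{\it linearly convex} if there is a continuous map
\begin{equation}\label{eta}
\eta:D\to D^*,\qquad \pair{\eta(\zeta)}{\zeta}=0.
\end{equation}
By Proposition~\ref{Convexity} these compacts are exactly the $\C$-convex ones, and $\eta$ can be chosen smooth.
We always make such a choice.

We consider an arbitrary system
\begin{equation}\label{System}
\sum_{i=1}^rP_{ij}\Big(\frac{\partial}{\partial\xi}\Big)g_i(\xi)=0,\qquad j=1,\dots,m,
\end{equation}
for holomorphic functions $g_i$ of given integer homogeneities $l_i$. Here the $P_{ij}$ are homogeneous elements of
$S=\C[z_0,\dots,z_n]$, and $\deg P_{ij}-l_i$ is independent of $i$. The only assumption is that the
characteristic variety
$$V=\{z\in\C P^n:\ {\rm rank}\,P(z)<r\}$$
is not all of $\C P^n$. For $r=1$ this means that the system is nontrivial.
Let $M=S^r/PS^m$, graded so that the generator $e_i$ has degree $-l_i$, and let $\F$ be the corresponding coherent
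sheaf. Its support is $V$. If $g$ is a solution and $p\in M_j$, then $p(\partial)g=\sum p_i(\partial/\partial\xi)g_i$
is well defined and has homogeneity $-j$.

Fix an integer $\lambda\ge n+2$ greater than the Castelnuovo--Mumford regularity of $M$ and than all the $-l_i$.
For linear forms $w_j\in S_1$ write
$$z\lrcorner(w_1\wedge\dots\wedge w_k)=\sum_j(-1)^{j-1}w_j(z)\,w_1\wedge\dots\widehat{w_j}\dots\wedge w_k,$$
and define for $0\le k\le n$
\begin{gather*}
Z_k=\ker\big(z\lrcorner:\ \Lambda^kS_1\otimes M_\lambda\to\Lambda^{k-1}S_1\otimes M_{\lambda+1}\big),\\
E_k=Z_k\otimes\O(-\lambda-k),\qquad f_k=\zeta\lrcorner:\ E_k\to E_{k-1}.
\end{gather*}
The complex $(E_\bullet,f)$ is a resolution of $\F$ (Proposition~\ref{Resolution}). Choose Hermitian products on
the $Z_k$, and let $f_k^+$ be the minimal inverse of $f_k$ outside $V$. Put $u_1=f_1^+$ and
$u_{k+1}=f^+_{k+1}\db u_k$, and let $U_k$ be the principal value extension of $u_k$ across $V$. The
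Andersson--Wulcan currents
\begin{equation}\label{R}
R_k=\db U_k-f_{k+1}U_{k+1},\qquad k=1,\dots,n,
\end{equation}
have bidegree $(0,k)$, take values in ${\rm Hom}(E_0,E_k)$, and are supported on $V$. They vanish on the image of
$f_1$, so they act on sections of $\F$. Objects with indices outside the indicated ranges are zero.

Put $t_k=\lambda+k-n-1\ge1$. The spaces
$$C^k=Z_k^*\otimes S_{t_k}={\rm Hom}\big(E_k,\O(-n-1)\big)$$
form a finite-dimensional complex with differential $\delta c=c\circ f_{k+1}$. Let $\kappa:C^{k+1}\to C^k$ be the
Moore--Penrose inverse of $\delta$ for some Hermitian products, and let $\Pi=1-\delta\kappa-\kappa\delta$. Then
$\Pi\delta=\delta\Pi=0$.

To a solution $g$ we attach holomorphic $C^k$-valued $(n-k)$-forms $\theta_k$ on $D^*$, by restricting to $Z_k$
the linear map
\begin{equation}\label{theta}
\theta_k(w_1\wedge\dots\wedge w_k\otimes p)=a_\lambda\,\frac{\pair{\xi}{\zeta}^{t_k}}{t_k!\,(n-k)!}\;
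p(\partial)g(\xi)\,\det[w_1,\dots,w_k,\xi,d\xi,\dots,d\xi],
\end{equation}
where $a_\lambda=(-1)^{\lambda-1+n(n+1)/2}(2\pi i)^{-n}$. By Lemma~\ref{Closed} the forms $\Pi\theta_k$ are closed.
In particular
$$\gamma=\Pi\theta_n\in C^n$$
is constant, and can be computed from a jet of $g$ at any one point. For $0\le k\le n-1$ let $\beta_k$ be the radial
primitive \eqref{Radial} of $(-1)^k\Pi\theta_k$, and put
\begin{equation}\label{psi}
\psi_k=\beta_k-\kappa\theta_{k+1}.
\end{equation}
Finally, let $\omega(\zeta)=\sum_j(-1)^j\zeta_j\bigwedge_{i\ne j}d\zeta_i$. For an $E_k$-valued current $T$, an
element $c\in C^k$, a form $\alpha$ on $D^*$ and a smooth map $\sigma$ into $D^*$ we write
$$\{T,c\otimes\alpha\}_\sigma=c(\zeta)T\wedge\sigma^*\alpha\wedge\omega(\zeta),$$
and extend this by linearity.

\begin{theorem}\label{Main}
Let $G$ be any linearly convex compact, and let $g$ be any holomorphic solution of \eqref{System} in $D^*$.
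For a holomorphic section $h$ of $\F$ consider the $(n,n-1)$-current
\begin{equation}\label{phi}
\phi_g(h)=\sum_{k=1}^{n-1}\{R_kh,\psi_k\}_\eta
\end{equation}
in $D$, which is supported on $V$. Then $\db\phi_g(h)=-\{R_nh,\gamma\}$, and for $\xi\in D^*$ and $p\in M_j$,
$1\le j\le\lambda$, we have
\begin{multline}\label{Formula}
p(\partial)g(\xi)=(-1)^{j-1}(j-1)!\,\Bigg[\int_D\phi_g\Big(\frac{p(\zeta)}{\pair{\xi}{\zeta}^j}\Big)\wedge\db\chi\\
+\int_{\C P^n}\chi\,\Big\{R_n\frac{p(\zeta)}{\pair{\xi}{\zeta}^j},\gamma\Big\}\Bigg],
\end{multline}
where $\chi$ is any smooth function equal to $1$ near $G$ and to $0$ near $\C P^{n-1}_\xi$.
If $H^0(\C P^n,\F)=0$, then $\gamma=0$. If $H^{n-k}(\C P^n,\F)=0$, then $\beta_k=0$.
\end{theorem}

With $p=e_i$, formula \eqref{Formula} represents every component of negative homogeneity. A component with
$l_i\ge0$ is recovered up to a polynomial of degree $l_i$.

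The primitives $\beta_k$ are not local in $g$, and the next theorem does without them. In it, points and compact
subsets of $(\C P^n)^*$ are represented by fixed lifts to $\C^{n+1}$, the lift of $\eta$ being smooth. For a compact
$\Gamma$ we denote by $\|g\|_{N,\Gamma}$ the Whitney norm of the $N$-jet of $g$ on $\Gamma$. This is the infimum of
the $C^N$-norms of the smooth vector-functions having the same $N$-jet as $g$ at all points of $\Gamma$.

\begin{theorem}\label{Boundary}
There exist an integer $N$ and, for each $p$ in a basis of $M_\lambda$, a holonomic system
$L_{p,1},\dots,L_{p,s}$ of differential operators with polynomial coefficients, all depending only on $P$ and
$l_1,\dots,l_r$, with the following property. Let $G$ be linearly convex, let $g$ be a solution of \eqref{System}
in $D^*$, and suppose that either
\begin{itemize}
\item[(a)] $K\subset\C^n$ is a compact neighborhood of $G$ and $\eta$ is as in \eqref{eta}, or
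\item[(b)] $K=G=\{\rho\le0\}$ has smooth boundary, $\eta(\zeta)$ is the complex tangent hyperplane to the level
set of $\rho$ at $\zeta$, and $g$ is holomorphic near $\overline{D^*}$.
\end{itemize}
Put $\Gamma=\eta(V\cap bK)$. Then:
\begin{enumerate}
\item[(i)] On $D^*_K$ the functions $L_{p,\nu}\,p(\partial)g$ are given by the integrals \eqref{LocalFormula} over
$V\cap bK$. Their kernels are rational in $\xi$, and they involve only the $N$-jet of $g$ on $\Gamma$.
\item[(ii)] If $\Gamma\ne\emptyset$, then $g$ is uniquely determined by its $N$-jet on $\Gamma$.
\item[(iii)] For every component $W$ of $D_K^*$, point $\xi^0\in W$ and compact $A\subset W$ there is a constant $C$,
independent of $g$, such that
\begin{equation}\label{Estimate}
\sup_A|g|\le C\Big(\|g\|_{N,\Gamma}+\sum_{|\alpha|\le N}|\partial^\alpha g(\xi^0)|\Big).
\end{equation}
\end{enumerate}
\end{theorem}

{\bf Remarks.}
\begin{itemize}
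\item
The setting of \cite{HP2} is case (b) with $r=1$, $l_1=-1$ and $V$ a complete intersection of positive dimension.
Then $\F=\O_V(-1)$ and $\gamma=0$. By Lemma~\ref{Shrinking}, formula \eqref{Formula} holds with the tangent
hyperplanes as $\eta$ and with $\db\chi$ supported arbitrarily close to $bG$. Our kernel differs from the one in
\cite{HP2}, and no Hefer decompositions enter it.
\item
The formula of \cite{HP2} contains the operators $(\partial/\partial\xi_0)^{-1}\partial/\partial\xi_j$. If
$\sum\deg P_j\ge n$, it involves in general the jets of a primitive of $g$ rather than those of $g$.
This is exactly the range in which $H^{\dim V}(V,\O_V(-1))\ne0$. To our knowledge Theorem~\ref{Boundary} is new in
this range even for hypersurfaces.
\item
If $H^q(\C P^n,\F)=0$ for $1\le q\le n-1$, then $\phi_g$ is a differential expression in $g$. This holds for every
$P$ once all the $l_i$ are raised by a sufficiently large integer. For $l_1=-1$ it holds, for example, for the Segre
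varieties, that is, for the systems
$\partial_{ab}\partial_{cd}\,g=\partial_{ad}\partial_{cb}\,g$ on a space of matrices.
\item
The class of compacts is the natural one. By Znamenskii's theorem (\cite{Zn}, \cite[Ch.~3]{APS}), among the compacts
whose complement is a union of hyperplanes, the $\C$-convex ones are exactly those for which the Fantappi\'e
transform is bijective.
\item
If $V$ is an interior point of $G$, then $\Gamma=\emptyset$ and nonzero solutions exist. So neither the hypothesis
of (ii) nor the last term of \eqref{Estimate} can be omitted in general. We do not know whether that term can always
be omitted when $\Gamma\ne\emptyset$, and we do not determine the least $N$.
\end{itemize}

We now apply Theorem~\ref{Main} to the Radon transform. Let $r=1$ and $l_1=0$, so that $\F=\O_V$, where $V$ is the
subscheme defined by the equations. It may be nonreduced and may have embedded components and components of different
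dimensions. We call an $(n,n-1)$-current $\phi$ in $D$ {\it residual} if it is annihilated by the ideal sheaf of $V$.
This includes the residual currents of \cite{HP1,HP2}. If $\db\phi=0$, its Radon transform is
$${\cal R}_V[\phi](\xi)=\sum_{j=0}^n\Big(\int_D\frac{\zeta_j}{\pair{\xi}{\zeta}}\,\phi\wedge\db\chi\Big)d\xi_j,$$
with $\chi$ as in Theorem~\ref{Main}. By Stokes' formula this does not depend on $\chi$ and agrees with the
definition in \cite{HP2}.

\begin{corollary}\label{Radon}
A holomorphic $1$-form on $D^*$ is the Radon transform of a $\db$-closed residual current if and only if it equals
$dg$ for a solution $g$ of \eqref{System} of homogeneity $0$ with $\gamma=0$. In this case the current $\phi_g(1)$,
defined by \eqref{phi} on all of $D$, is $\db$-closed and residual, and
$${\cal R}_V[\phi_g(1)]=dg.$$
The condition $\gamma=0$ holds automatically if $H^0(V,\O_V)=\C$.
\end{corollary}

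The proof of Theorem~\ref{Main} combines a weighted Cauchy--Leray formula (Proposition~\ref{Leray}) with Beilinson's
resolution \cite{Bei} and the currents of \cite{AW}. The scheme of inserting residue currents into a reproducing
formula is that of \cite{BP,AW,HP2}; for its use on nonreduced projective varieties see \cite{An}. The proof of
Theorem~\ref{Boundary} uses in addition Bernstein's theory of holonomic modules \cite{Ber}, in the manner of
Zeilberger's creative telescoping \cite{Ze}.

\section{Cauchy-Leray formula on linearly convex compacts.}\label{Geometry}

A compact or an open subset of $\C^n$ is called $\C$-convex if it meets every projective line in a connected set with
connected complement. We use the following facts from \cite[Ch.~2]{APS}.
\begin{itemize}
\item If $G$ is a $\C$-convex compact, then $D$ is a union of hyperplanes and $D^*$ is $\C$-convex.
\item A nonempty $\C$-convex open set is contractible.
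\item A bounded domain with smooth boundary that misses all its complex tangent hyperplanes is $\C$-convex.
\end{itemize}

\begin{proposition}\label{Convexity}
A nonempty compact $G\subset\C^n$ is linearly convex if and only if it is $\C$-convex. In this case the map
\eqref{eta} can be chosen smooth, and equal near a closed subset of $D$ to any smooth map of the same kind given
there.
\end{proposition}

{\bf Proof.} The maps \eqref{eta} are the sections of
$${\cal I}=\{(\zeta,\xi)\in D\times D^*:\pair{\xi}{\zeta}=0\}\to D.$$
Since ${\cal I}$ is an open subset of a smooth fibre bundle, continuous sections can be smoothed, and the projection is
a Serre microfibration. If $G$ is $\C$-convex, the fibres are nonempty hyperplane sections of $D^*$, hence
contractible. A Serre microfibration with weakly contractible fibres is a Serre fibration \cite[Lemma~2.2]{W}.
Therefore sections exist, and extend from subcomplexes of any triangulation of $D$.

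Conversely, let $\eta$ be a smooth section. The set $D$ is connected, because any two hyperplanes meet. Let $x(t)$ be a
smooth loop in $D$, and choose $\xi\in D^*$ not on the curve $\eta(x(t))$. The spaces
$\C P^{n-1}_{\eta(x(t))}\cap\C P^{n-1}_\xi$ form a bundle with connected fibres over the circle, and this bundle has a
section $x'(t)$. Both $x$ and $x'$ are sections of the bundle with the simply connected fibres
$\C P^{n-1}_{\eta(x(t))}\subset D$, so they are homotopic in $D$. Since $x'$ is contractible in $\C P^{n-1}_\xi$, the
domain $D$ is simply connected. If a line $L$ meets $G$, the map $\zeta\mapsto L\cap\C P^{n-1}_{\eta(\zeta)}$ retracts
$D$ onto $L\setminus G$. Hence $L\setminus G$ is connected and simply connected, and $L\cap G$ is connected.\qed

\medskip
Choose coordinates with $(1,0,\dots,0)\in G$ and $(1,0,\dots,0)\in D^*$. Then $D^*$ is a $\C$-convex neighborhood of
the origin in the space of the variables $y=(\xi_1/\xi_0,\dots,\xi_n/\xi_0)$. A closed holomorphic $q$-form $\alpha$ on
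$D^*$, $q\ge1$, has the primitive
\begin{equation}\label{Radial}
\int_0^1t^{q-1}\,\iota_y\alpha(ty)\,dt.
\end{equation}
Here $\iota_y$ is the interior product with $y$, and the path of integration lies in the simply connected domain
$\{t\in\C:ty\in D^*\}$.

The next lemma reduces case (b) of Theorem~\ref{Boundary} to case (a).

\begin{lemma}\label{Shrinking}
Let $G=\{\rho\le0\}$ be linearly convex with smooth boundary, and let $O$ be a neighborhood of $\overline{D^*}$.
Then the interior of $G$ contains a linearly convex compact $G'$ with $D^*_{G'}\subset O$. The map \eqref{eta} for $G'$
can be chosen so that near $bG$ it gives the complex tangent hyperplanes to the level sets of $\rho$.
\end{lemma}

{\bf Proof.} Let $\zeta\in D$ tend to $\zeta^0\in bG$. Any limit of the hyperplanes $\eta(\zeta)$ contains $\zeta^0$ and
misses ${\rm int}\,G$, so it is the complex tangent hyperplane at $\zeta^0$. It follows that the domain ${\rm int}\,G$
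is $\C$-convex, and that $\overline{D^*}$ is the set of all hyperplanes missing it.

By Jacquet's theorem \cite{J}, a bounded $\C$-convex domain with $C^2$ boundary has an increasing exhaustion by smooth
strictly $\C$-convex domains. Their closures are $\C$-convex compacts. The compact sets of hyperplanes missing these
domains decrease to $\overline{D^*}$, so one of the closures can serve as $G'$. The tangent hyperplanes at points near
$bG$ miss $G'$, and Proposition~\ref{Convexity} extends this family.\qed

\medskip
The following is a weighted form of the Fantappi\'e--Martineau inversion formula (compare \cite{Mar,GH,B} and
\cite[Ch.~3]{APS}).

\begin{proposition}\label{Leray}
Let $G$ be linearly convex, let $v$ be holomorphic of homogeneity $-\lambda$ on $D^*$, and let $\xi\in D^*$. If
$\sigma:\C P^n\to D^*$ is smooth and $\pair{\sigma(\zeta)}{\zeta}=0$ near $\C P^{n-1}_\xi$, then
\begin{equation}\label{LerayFormula}
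v(\xi)=\frac{(-1)^{n(n+1)/2}(\lambda-1)!}{(2\pi i)^n\,t_0!}\int_{\C P^n}
\frac{\pair{\sigma}{\zeta}^{t_0}}{\pair{\xi}{\zeta}^\lambda}\,v(\sigma)\,\omega(\sigma)\wedge\omega(\zeta).
\end{equation}
\end{proposition}

{\bf Proof.} The formula is invariant under linear changes of coordinates, so we may assume that $\xi=(1,0,\dots,0)$
and $(1,0,\dots,0)\in G$. For a ball $B\subset\C^n$ of large radius $b$, the integral is that of
$$\Theta=(1+y\cdot\zeta)^{t_0}\,v(1,y)\,dy\wedge d\zeta$$
over the graph of $\sigma$ above $B$. The form $\Theta$ is closed on $\C^n\times D^*$ and vanishes on
${\cal J}=\{1+y\cdot\zeta=0\}$. Hence the integral depends only on the class of the graph in
$$H_{2n}(\C^n\times D^*,{\cal J})\cong H_{2n-1}({\cal J})\cong H_{2n-1}(D^*\setminus0)\cong H_{2n-1}(\C^n\setminus0).$$
The first and third isomorphisms hold because $D^*$ is contractible, and the second because
${\cal J}\to D^*\setminus0$ is an affine bundle.

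For large $b$ the graph of $y=-\bar\zeta/b^2$ above $B$ is also a cycle of this pair. On $bB$ both maps satisfy
$y\cdot\zeta=-1$, so the linear homotopy between them avoids the origin. The two cycles are therefore homologous.
By the mean value property the integral over the second one equals
$$(-1)^{n(n+1)/2}(2i)^n\,v(\xi)\int_{|\zeta|<1}(1-|\zeta|^2)^{t_0}\,dV
=(-1)^{n(n+1)/2}(2\pi i)^n\frac{t_0!}{(\lambda-1)!}\,v(\xi).\qed$$

\section{Proof of Theorem~\ref{Main}.}\label{MainProof}

We first record the properties of the resolution and of its currents.

\begin{proposition}\label{Resolution}(\cite{Bei}, \cite{AW}.)
\begin{enumerate}
\item[(i)] We have $M_\lambda=H^0(\C P^n,\F(\lambda))$, the sequence $0\to E_n\to\dots\to E_0\to\F\to0$ is exact, and
$$\Pi C^k\cong{\rm Ext}^k(\F,\Omega^n)\cong H^{n-k}(\C P^n,\F)^*.$$
\item[(ii)] The principal values $U_k$ exist, the currents $R_k$ are supported on $V$, and
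\begin{equation}\label{Relations}
f_1U_1=1,\qquad \db R_{k-1}+f_kR_k=0\quad(k\ge1,\ R_0=0).
\end{equation}
Moreover, $R_kf_1=0$.
\end{enumerate}
\end{proposition}

{\bf Proof.} Since $\lambda$ exceeds the regularity, $M_j=H^0(\F(j))$ for $j\ge\lambda$. Also
$H^{i+j}(\F(\lambda-1-j))=0$ for $i\ge1$, $j\ge0$. The bundle $\Omega^k(k)$ is the kernel of $z\lrcorner$ in
$\Lambda^kS_1\otimes\O$, and it is resolved by the bundles $\Lambda^{k+1+j}S_1\otimes\O(-1-j)$, $j\ge0$. Therefore
$\F(\lambda)\otimes\Omega^k(k)$ has no higher cohomology, and its space of sections is $Z_k$.

The diagonal of $\C P^n_z\times\C P^n_\zeta$ has the Koszul resolution $\Omega^k(k)\boxtimes\O(-k)$ with differential
$\zeta\lrcorner$. This stays exact after tensoring with the pull-back of $\F(\lambda)$ from the first factor, since the
diagonal is flat over that factor. Its direct image on the second factor, twisted by $\O(-\lambda)$, is the required
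sequence. The bundles $\O(t_k)$ have no higher cohomology, so $C^\bullet$ computes ${\rm Ext}^\bullet(\F,\Omega^n)$.
The last isomorphism in (i) is Serre duality.

Outside $V$ the complex is pointwise exact, and induction gives $f_1u_1=1$ and $f_{k+1}u_{k+1}=\db u_k$ there.
Up to signs, the $u_k$ are the forms $u^0_k$ of \cite[\S2]{AW}, where their principal value extensions are constructed.
Thus $R_k=0$ outside $V$ and $f_1U_1=1$. The second relation in \eqref{Relations} follows from the first and from
\eqref{R}. Finally, by \cite[Theorem~1.1]{AW}, if $E_\bullet$ is a resolution and $f_1$ is generically surjective, then
the $R_k$ annihilate a holomorphic section of $E_0$ exactly when it lies locally in the image of $f_1$.\qed

\medskip
The differential equations enter through the following identity. In it $d$ acts on the variable $\xi$, and commutes
with $\delta$, $\kappa$ and $\Pi$.

\begin{lemma}\label{Closed}
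The $\theta_k$ are well defined forms on $D^*$, and
\begin{equation}\label{dtheta}
d\theta_k=(-1)^k\delta\theta_{k-1}.
\end{equation}
In particular, $d\,\Pi\theta_k=0$.
\end{lemma}

{\bf Proof.} Let ${\rm vol}=d\xi_0\wedge\dots\wedge d\xi_n$. Identify $w\in S_1$ with the constant vector field
$w(\partial)$, and let $\iota_\xi$ be the interior product with the Euler field. Then
$$[w_1,\dots,w_k]:=\iota_\xi\iota_{w_k}\cdots\iota_{w_1}{\rm vol}=\frac1{(n-k)!}\det[w_1,\dots,w_k,\xi,d\xi,\dots,d\xi].$$
The function $\varphi=\pair{\xi}{\zeta}^{t_k}p(\partial)g/t_k!$ has homogeneity $k-n-1$ in $\xi$. Hence
$\varphi\,\iota_{w_k}\cdots\iota_{w_1}{\rm vol}$ is invariant under dilations, and $\varphi\,[w_1,\dots,w_k]$ descends to
$D^*$. By Cartan's formula,
\begin{align*}
d\big(\varphi\,[w_1,\dots,w_k]\big)&=-\iota_\xi\big(d\varphi\wedge\iota_{w_k}\cdots\iota_{w_1}{\rm vol}\big)\\
&=(-1)^k\sum_j(-1)^{j-1}\big(w_j(\partial)\varphi\big)\,[w_1,\dots,\widehat{w_j},\dots,w_k].
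\end{align*}
Here
$$w_j(\partial)\varphi=w_j(\zeta)\frac{\pair{\xi}{\zeta}^{t_{k-1}}}{t_{k-1}!}\,p(\partial)g
+\frac{\pair{\xi}{\zeta}^{t_k}}{t_k!}\,(w_jp)(\partial)g.$$
The sum coming from the second terms factors through $z\lrcorner$, so it vanishes on $Z_k$. The first terms give
\eqref{dtheta}. The last assertion follows from $\Pi\delta=0$.\qed

\medskip
We turn to the theorem. Let $\sigma$ be a smooth map from an open subset of $\C P^n$ to $D^*$. Because of the factor
$\omega(\zeta)$, for a $(0,q)$-current $T$ we have
\begin{equation}\label{Leibniz}
\db\{T,\theta\}_\sigma=\{\db T,\theta\}_\sigma+(-1)^q\{T,d\theta\}_\sigma,\qquad
\{fT,\theta\}_\sigma=\{T,\delta\theta\}_\sigma.
\end{equation}
Since $t_k\ge1$, the currents $\{T,\theta_k\}_\sigma$ vanish on every open set where $\pair{\sigma(\zeta)}{\zeta}=0$.

Let $h$ be a holomorphic section of $E_0$, and put $B_k=\{f_kU_kh,\theta_{k-1}\}_\sigma$. From \eqref{R},
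\eqref{dtheta} and \eqref{Leibniz} we obtain
$$\db\{U_kh,\theta_k\}_\sigma=\{R_kh,\theta_k\}_\sigma+B_{k+1}-B_k.$$
As $B_1=\{h,\theta_0\}_\sigma$ and $B_{n+1}=0$, summation gives
\begin{equation}\label{Telescope}
\{h,\theta_0\}_\sigma=\sum_{k=1}^n\{R_kh,\theta_k\}_\sigma-\db\sum_{k=1}^n\{U_kh,\theta_k\}_\sigma.
\end{equation}

Now let $\xi$ and $\chi$ be as in the theorem. Since $D^*$ is contractible, there is a smooth map $\sigma:\C P^n\to D^*$
equal to $\eta$ outside a compact subset of the interior of $\{\chi=1\}$. For $p\in M_\lambda$, the section
$h=p/\pair{\xi}{\zeta}^\lambda$ of $E_0$ is holomorphic outside $\C P^{n-1}_\xi$, and all terms of \eqref{Telescope} have
compact support there. Proposition~\ref{Leray} with $v=p(\partial)g$, followed by \eqref{Telescope}, yields
\begin{equation}\label{Volume}
\frac{(-1)^{\lambda-1}}{(\lambda-1)!}\,p(\partial)g(\xi)=\int\{h,\theta_0\}_\sigma=\sum_{k=1}^n\int\{R_kh,\theta_k\}_\sigma.
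\end{equation}

Next we show that the last integrand is exact up to the term containing $\gamma$. By \eqref{dtheta},
\begin{equation}\label{Hodge}
\theta_k=\delta\kappa\theta_k+(-1)^{k+1}d\kappa\theta_{k+1}+\Pi\theta_k.
\end{equation}
The form $\beta_k$ takes values in $\Pi C^k$, so $\delta\beta_k=0$. In terms of \eqref{psi}, identity \eqref{Hodge} reads
$$\theta_k=(-1)^kd\psi_k-\delta\psi_{k-1}\quad(1\le k\le n-1),\qquad\theta_n=\gamma-\delta\psi_{n-1}.$$
By \eqref{Relations} and \eqref{Leibniz}, for any holomorphic section $h$ of $\F$ we have
$$\db\{R_kh,\psi_k\}_\sigma=(-1)^k\{R_kh,d\psi_k\}_\sigma-\{R_{k+1}h,\delta\psi_k\}_\sigma,\qquad
\{R_1h,\delta\psi_0\}_\sigma=0.$$
Therefore
\begin{equation}\label{Exact}
\db\sum_{k=1}^{n-1}\{R_kh,\psi_k\}_\sigma=\sum_{k=1}^n\{R_kh,\theta_k\}_\sigma-\{R_nh,\gamma\}.
\end{equation}
With $\eta$ in place of $\sigma$ the sum on the right vanishes, and we get $\db\phi_g(h)=-\{R_nh,\gamma\}$.

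We multiply \eqref{Exact} by $\chi$, integrate, and use \eqref{Volume}. Since $\sigma=\eta$ near the support of
$\db\chi$, this gives \eqref{Formula} for $j=\lambda$. Suppose that \eqref{Formula} holds in degree $j+1$, where $j\ge1$,
and let $p\in M_j$. Applying it to the elements $z_ip$ and using Euler's identity
$$\sum_i\xi_i\,(z_ip)(\partial)g(\xi)=-j\,p(\partial)g(\xi),$$
we obtain it in degree $j$. The last two assertions of the theorem follow from
Proposition~\ref{Resolution}(i).\qed

\medskip
{\bf Proof of Corollary~\ref{Radon}.}
For a solution $g$ and a section $h$ of $\O_V$ near $G$ put
$$\mu_g(h)=\int\phi_g(h)\wedge\db\chi+\int\chi\{R_nh,\gamma\},$$
where $\chi=1$ near $G$ and $\chi$ is supported in the domain of $h$. Since $\db\phi_g(h)=-\{R_nh,\gamma\}$, this does not
depend on $\chi$. For a global section $h$ we may take $\chi\equiv1$, and then $\mu_g(h)=\int\{R_nh,\gamma\}$.

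Up to sign, the last integral is the Serre pairing of $\gamma\in{\rm Ext}^n(\F,\Omega^n)$ with $h\in H^0(\F)$. Indeed, by
\eqref{R} and \eqref{Relations} the collection $(R_kh)$ is, up to signs, a cocycle in the Dolbeault complex of
$E_\bullet$, and it is locally cohomologous to a lift of $h$. So it represents $h$, while $\gamma$ is a morphism of
complexes $E_\bullet\to\Omega^n[n]$. Consequently
\begin{equation}\label{Criterion}
\gamma=0\quad\Longleftrightarrow\quad\mu_g=0\ \text{ on }H^0(V,\O_V).
\end{equation}
By \eqref{Formula}, $\partial g/\partial\xi_j=\mu_g(\zeta_j/\pair{\xi}{\zeta})$. Hence
$\mu_g(1)=\sum\xi_j\,\partial g/\partial\xi_j=0$, which proves the last assertion. If $\gamma=0$, then $\phi_g(1)$ is
$\db$-closed and ${\cal R}_V[\phi_g(1)]=dg$. This current is residual because $R_kf_1=0$.

Conversely, let $\phi$ be a $\db$-closed residual current, and put $\mu(h)=\int h\,\phi\wedge\db\chi$. Stokes' formula for
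$(1-\chi)h\phi$ shows that $\mu=0$ on $H^0(V,\O_V)$. In particular $\mu(1)=0$, so the closed form ${\cal R}_V[\phi]$
descends to $D^*$ and equals some $dg$. Differentiation gives
$$p(\partial)g=(-1)^{j-1}(j-1)!\,\mu\big(p/\pair{\xi}{\zeta}^j\big),\qquad p\in S_j,\ j\ge1.$$
Thus $g$ is a solution, and $\mu=\mu_g$ on the sections $p/\pair{\xi}{\zeta}^\lambda$ with $p\in M_\lambda$. Every global
section of $\O_V$ has this form, since $M_\lambda=H^0(\O_V(\lambda))$. By \eqref{Criterion}, $\gamma=0$.\qed

\section{Proof of Theorem~\ref{Boundary}.}\label{BoundaryProof}

In \eqref{Hodge} only the closed form $\Pi\theta_k$ prevents a local integration by parts. In the previous section we took
a primitive of this form. Now we take a primitive of the current against which it is integrated, which becomes possible
after suitable differentiations in $\xi$.

We use the following standard facts on holonomic modules (\cite{Ber}, \cite[Ch.~1 and 7]{Bj}, \cite[Ch.~3]{HTT}).
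\begin{itemize}
\item[(H1)] If $Q\ge0$ is a nonzero polynomial in real variables, then $Q^s$ extends meromorphically in $s$ as a tempered
distribution. Each Laurent coefficient generates a holonomic module over the Weyl algebra.
\item[(H2)] Holonomicity is preserved by finite sums, subquotients, external products, localization at a polynomial,
inverse images, and de Rham cohomology with respect to some of the variables.
\item[(H3)] A holonomic module on a smooth variety is $\O$-coherent on a dense Zariski open subset.
\end{itemize}
Let ${\cal A}$ be the Weyl algebra in $\xi_0,\dots,\xi_n$. Operators $L_1,\dots,L_s\in{\cal A}$ form a {\it holonomic system}
if ${\cal M}={\cal A}/\sum{\cal A}L_\nu$ is holonomic. The zero module is allowed.

\begin{lemma}\label{Holonomic}
For a holonomic system there is an integer $N_1$ such that the following holds for every domain
$\Omega\subset\C^{n+1}$ and every point $x\in\Omega$.
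\begin{enumerate}
\item[(i)] If $v$ is holomorphic in $\Omega$, all $L_\nu v=0$, and the $N_1$-jet of $v$ at $x$ vanishes, then $v=0$.
\item[(ii)] If $v_j$ are holomorphic in $\Omega$, all $L_\nu v_j\to0$ locally uniformly, and the $N_1$-jets of $v_j$ at $x$
tend to zero, then $v_j\to0$ locally uniformly.
\end{enumerate}
\end{lemma}

{\bf Proof.} By (H2) and (H3), every irreducible subvariety of $\C^{n+1}$ has a dense smooth affine open subset $Z$ such
that $\O(Z)\otimes_{\C[\xi]}{\cal M}$ is finitely generated over $\O(Z)$. It is then generated by finitely many of the
classes of the $\partial^\alpha$. By Noetherian induction, finitely many such sets $Z$ cover $\C^{n+1}$. Let $N_1$ bound
the orders of the generators for all of them.

Then for every $x$, with maximal ideal ${\mathfrak m}_x$, every $\partial^\alpha$ is congruent modulo
${\mathfrak m}_x{\cal A}+\sum{\cal A}L_\nu$ to a linear combination of derivatives of order at most $N_1$. Applying this to $v$
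and evaluating at $x$, we see that all derivatives of $v$ vanish at $x$. This proves (i).

One of the sets $Z$ contains the complement of a hypersurface $\Sigma$. Outside $\Sigma$ the vector
${\bf v}_j=(\partial^\alpha v_j)_{|\alpha|\le N_1}$ satisfies a system $d{\bf v}_j=\Xi\,{\bf v}_j+{\bf b}_j$. Here $\Xi$ is a
fixed matrix of holomorphic $1$-forms, and ${\bf b}_j$ is a linear combination of derivatives of the $L_\nu v_j$ with fixed
holomorphic coefficients. So ${\bf b}_j\to0$ locally uniformly. Fix $x'\in\Omega\setminus\Sigma$ and put
$m_j=1+|{\bf v}_j(x')|$. Integration along paths shows that the functions $v_j/m_j$ are locally uniformly bounded on the
connected set $\Omega\setminus\Sigma$. By the maximum principle the same holds on $\Omega$. By (i), every limit of this normal
family is zero. Hence $v_j/m_j\to0$, so that $m_j\to1$ and $v_j\to0$.\qed

\medskip
The second lemma allows us to cut a current along $bK$ with no transversality assumption.

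\begin{lemma}\label{Cut}
For every $a$ there is $a'=a'(a,V)$ with the following property. Let $T$ be a current of order at most $a$ in $\C^n$
supported on $V$, and let $K\subset\C^n$ be compact. Then there is a current $T^K$ of order at most $a'$, supported on
$V\cap K$ and equal to $T$ in the interior of $K$.
\end{lemma}

{\bf Proof.} Cover $\C P^n$ by finitely many coordinate balls, independent of $K$ and $T$. The intersections of their closures
with $V$ are compact semialgebraic sets. Such a set has finitely many components, and for some $C,\epsilon>0$ any two points
$x,y$ of a component are joined in it by an arc of length at most $C|x-y|^\epsilon$ \cite[\S6]{BM}. By
\cite[\S2.3]{Ho}, a distribution of order at most $a$ supported on such a set is bounded by the supremum, over that set, of the
derivatives of the test function up to an order $a'$ depending only on $a$ and $\epsilon$. By the Hahn--Banach and Riesz theorems
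it is a sum of derivatives of order at most $a'$ of measures on the set.

Multiply $T$ by a function in $C_c^\infty(\C^n)$ equal to $1$ near $K$, and apply this representation with the help of a
partition of unity. It remains to multiply the measures by the characteristic function of $K$.\qed

\medskip
We now construct the operators $L_{p,\nu}$. We work in $\C^n$, with $\zeta_0=1$. Let $Q_k$ be the sum of the squared moduli of
the minors of $f_k$ of size equal to its generic rank, and let $Q=\prod Q_k$. The zero set of $Q$ is $V\cap\C^n$. The matrix
$Q_kf_k^+$ is polynomial in $\zeta,\bar\zeta$, so $u_k$ is a polynomial form divided by a power of $Q$.

In this section we define $U_k$ as the constant term of the Laurent expansion of $Q^su_k$ at $s=0$, and $R_k$ by \eqref{R}.
We need only the evident facts that $U_k=u_k$ outside $V$ and that $f_1U_1=1$. They imply that $R_k$ is supported on $V$ and
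that \eqref{Relations} and \eqref{Telescope} hold.

By (H1) and (H2), the coefficients of the $R_k$ generate a holonomic module ${\cal N}_0$ over the Weyl algebra in
$\zeta,\bar\zeta$. Its elements are tempered distributions supported on $V$, and each has finite order. Put
$\ell=\pair{\xi}{\zeta}$. By (H2) the module
$${\cal N}=({\cal N}_0\otimes\C[\xi])[\ell^{-1}]$$
is holonomic in $\zeta,\bar\zeta,\xi$. Its de Rham cohomology with respect to $\zeta,\bar\zeta$ is holonomic over ${\cal A}$.

Choose bases of the spaces $\Pi C^k$, $1\le k\le n$, and denote their elements by $c_i\in\Pi C^{k_i}$. Fix $p$ in a basis of
$M_\lambda$, and put
$$T_i=c_iR_{k_i}p\wedge d\zeta_1\wedge\dots\wedge d\zeta_n.$$
Since $\delta c_i=0$, relation \eqref{Relations} gives $\db T_i=0$. Thus $\ell^{-\lambda}T_i$ is a cocycle of the de Rham
complex of ${\cal N}$. Consider the left ideal of those $L\in{\cal A}$ that annihilate the classes of all these cocycles. The
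quotient of ${\cal A}$ by this ideal embeds in a finite sum of holonomic modules. Hence any generators
$L_{p,1},\dots,L_{p,s}$ of the ideal form a holonomic system. For each generator $L$ we have
\begin{equation}\label{Primitive}
L(\ell^{-\lambda})\,T_i=d\tau_i,\qquad\tau_i=\ell^{-b}\sum_\alpha\xi^\alpha\tau_{i\alpha},
\end{equation}
for some integer $b$ and finitely many currents $\tau_{i\alpha}$ with coefficients in ${\cal N}_0$.

Let $a$ bound the orders of all the $R_k$ and $\tau_{i\alpha}$, for all $p$ and $L$. Let $a'$ be given by Lemma~\ref{Cut}, and
let $N_1$ be given by Lemma~\ref{Holonomic} for all the systems. We set
$$N=\max_i(\lambda+l_i)+\max(a'+1,N_1).$$
None of these choices involves $G$, $K$ or $\eta$.

\medskip
{\it Proof of (i).} In case (b) we replace $G$ by the compact $G'$ of Lemma~\ref{Shrinking}, chosen so that $g$ is holomorphic on
$D^*_{G'}$, and we keep $K$. This does not change $\eta$ near $bK$. So we may assume that we are in case (a).

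Choose a smooth map $\sigma:\C P^n\to D^*$ equal to $\eta$ outside a compact subset of ${\rm int}\,K$. Then \eqref{Volume} holds
for all $\xi\in D^*_K$, and its integrands are supported in a fixed compact subset of ${\rm int}\,K$. We may therefore replace
$R_k$ by the current $R_k^K$ of Lemma~\ref{Cut}. Apply a generator $L$, and write $h=L(\ell^{-\lambda})\,p$. We obtain
\begin{equation}\label{VolumeL}
\frac{(-1)^{\lambda-1}}{(\lambda-1)!}\,L\,p(\partial)g(\xi)=\sum_{k=1}^n\int\{R^K_kh,\theta_k\}_\sigma.
\end{equation}

Define closed scalar forms $\alpha_i$ on $D^*$ by $\Pi\theta_k=(-1)^{n(n-k)}\sum_{k_i=k}c_i\otimes\alpha_i$. Let $T_i^K$ be
obtained from $T_i$ by replacing $R_{k_i}$ with $R^K_{k_i}$. Let $\tau_i^K$ be obtained from $\tau_i$ by replacing each
$\tau_{i\alpha}$ with $\tau^K_{i\alpha}$. Put
$$R_k^b=\db R^K_{k-1}+f_kR_k^K,\qquad T_i^b=L(\ell^{-\lambda})\,T_i^K-d\tau_i^K.$$
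By \eqref{Relations} and \eqref{Primitive} these currents vanish in the interior of $K$. They are thus supported on $V\cap bK$,
and their orders are at most $a'+1$.

Substitute \eqref{Hodge} in \eqref{VolumeL}. By \eqref{Leibniz} and Stokes' formula, the first two terms of \eqref{Hodge}
contribute
$$\int\{f_kR_k^Kh,\kappa\theta_k\}_\sigma+\int\{\db R_k^Kh,\kappa\theta_{k+1}\}_\sigma.$$
The third term contributes $\sum_{k_i=k}\int L(\ell^{-\lambda})T_i^K\wedge\sigma^*\alpha_i$. Also
$\int d\tau_i^K\wedge\sigma^*\alpha_i=0$, because $\alpha_i$ is closed and $\tau_i^K$ has compact support. Since $\sigma=\eta$
near $bK$, summation over $k$ gives
\begin{equation}\label{LocalFormula}
L\,p(\partial)g(\xi)=(-1)^{\lambda-1}(\lambda-1)!\,\Bigg[\sum_{k=1}^n\int\{R_k^bh,\kappa\theta_k\}_\eta
+\sum_i\int T_i^b\wedge\eta^*\alpha_i\Bigg].
\end{equation}

The coefficients of $\kappa\theta_k$ and $\alpha_i$ are differential expressions in $g$ of order at most
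$\max(\lambda+l_i)$. A compactly supported current of order at most $a'+1$ annihilates every form that vanishes on its support
together with all derivatives up to that order \cite[Theorem~2.3.3]{Ho}. So the right-hand side of \eqref{LocalFormula} does not
change if $g$ is replaced by any smooth vector-function with the same $N$-jet on $\Gamma$. This proves (i).

It also shows that
\begin{equation}\label{LEstimate}
|L\,p(\partial)g(\xi)|\le C\,\|g\|_{N,\Gamma}
\end{equation}
locally uniformly on the cone over $D_K^*$. The constant depends on $K$ and on $\eta$ near $bK$, but not on $g$, $\sigma$ or the
auxiliary compact $G'$.

\medskip
{\it Proof of (ii).} Suppose that the $N$-jet of $g$ vanishes on $\Gamma$, and let $v=p(\partial)g$. After the reduction to case (a)
we have $\Gamma\subset D^*$. By \eqref{LEstimate} all $L_{p,\nu}v$ vanish on the nonempty open set $D^*_K$, hence on $D^*$. The
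$N_1$-jet of $v$ vanishes at a point of $\Gamma$. Lemma~\ref{Holonomic}(i), applied on the cone over $D^*$, gives $v=0$.

As $p$ runs through $M_\lambda$, we find that all derivatives of $g_i$ of order $\lambda+l_i$ vanish. The derivatives of lower order
vanish at a point of $\Gamma$. Therefore $g=0$.

\medskip
{\it Proof of (iii).} If \eqref{Estimate} fails, there are solutions $g^{(j)}$ with $\sup_A|g^{(j)}|=1$ for which the expression in
parentheses in \eqref{Estimate} tends to zero. By \eqref{LEstimate} and Lemma~\ref{Holonomic}(ii), $p(\partial)g^{(j)}\to0$ locally
uniformly on the cone over $W$, for every $p\in M_\lambda$. Thus the derivatives of $g_i^{(j)}$ of order $\lambda+l_i$ tend to zero
locally uniformly, while those of lower order tend to zero at $\xi^0$. Integration along paths gives $g^{(j)}\to0$ on $A$, which is a
contradiction.\qed

\end{document}
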